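\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\DD}{\mathcal D}
\newcommand{\sL}{\mathsf L}
\newcommand{\sd}{\mathsf d}
\newcommand{\sx}{\mathsf x}
\newcommand{\sz}{\mathsf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Exact rates for the KFP equation with weak confinement]{Exact Rates of Convergence for the Kinetic Fokker-Planck Equation with Weak Confinement Force}
\author{Claude}
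\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinetic Fokker-Planck equation with potential $\la x\ra^\gamma$, $0<\gamma<1$. We find an asymptotic equivalent of the best constant in the weighted $L^p$ estimates of convergence to equilibrium, for every $p\in[1,\infty)$ and every power of the Gibbs weight. It has the form $Ct^\alpha\exp(-\lambda t^{\gamma/(2-\gamma)})$, with $C$, $\alpha$, $\lambda$ explicit. In $L^1$ we also find the equivalent for polynomial weights and for intermediate weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the long time behaviour of the kinetic Fokker-Planck (KFP) equation
\begin{equation}\label{kfp}
\partial_tf=\LL f:=-v\cdot\nabla_xf+\nabla V(x)\cdot\nabla_vf+\Delta_vf+\operatorname{div}_v(vf),\qquad f(0)=f_0,
\end{equation}
where $z=(x,v)\in\R^{2d}$, $d\ge1$. The potential we have in mind is $V=\la x\ra^\gamma=(1+|x|^2)^{\gamma/2}$ with $\gamma\in(0,1)$. We allow any smooth $V$ with bounded second derivatives such that, for some $\delta>0$,
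\begin{equation}\label{hyp}
\big|V(x)-|x|^\gamma\big|+|x|\,\big|\nabla(V(x)-|x|^\gamma)\big|\le C|x|^{-2\delta},\qquad |x|\ge1 .
\end{equation}
Decreasing $\delta$, we may assume $2\delta\le\min(\gamma,1-\gamma)$.

The semigroup $S_\LL(t)$ preserves the mass $\MM(f)=\int f\,dz$, and its steady state of mass one is
\[
G=Z^{-1}e^{-V(x)-|v|^2/2}.
\]
We set $\Pi f=\MM(f)G$. Since the force vanishes at infinity, $S_\LL(t)-\Pi$ decays at a rate which depends on the localization of $f_0$. With $\|f\|_{L^p(m)}=\|fm\|_{L^p}$ and $p'=p/(p-1)$, the best rates are the operator norms
\[
N_{p,\epsilon}(t)=\|S_\LL(t)-\Pi\|_{L^p(G^{-(1/p'+\epsilon)})\to L^p(G^{-1/p'})},\qquad
N_m(t)=\|S_\LL(t)-\Pi\|_{L^1(m)\to L^1}.
\]
Let $H=1+|x|^2+|v|^2$. Cao \cite[Theorem 1.1]{Cao} obtained $N_{p,\epsilon}(t)\lesssim e^{-Ct^b}$ for small $\epsilon$ and $b<\gamma/(2-\gamma)$, and $N_{H^k}(t)\lesssim t^{-a}$ for $k\ge1$ and $a<2k/(2-\gamma)$. (We add $1$ to the weight of \cite{Cao} to keep it bounded below.) Here we compute both norms up to a factor $1+o(1)$.

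We write $A\lesssim B$ for $A\le CB$, $A\asymp B$ for a two-sided bound, and $A\sim B$ for $A/B\to1$. Put
\[
\beta=\frac\gamma{2-\gamma},\qquad \nu=\frac\gamma{2-2\gamma},\qquad n=\frac{d+\gamma-2}{2-2\gamma},\qquad c_0=2\gamma(1-\gamma),\qquad w_\theta=\theta(1-\theta),
\]
and, for $0\le b\le a\le1$,
\[
J_a=\int_0^aw_\theta^\nu\,d\theta,\qquad \kappa(a,b)=(1+\nu)c_0^\beta(J_a-J_b)^{1-\beta},\qquad\kappa(a)=\kappa(a,0).
\]
Note that $\kappa(a,b)=\kappa(1-b,1-a)$. For $0<a<1$, with $\kappa$ and its derivatives evaluated at $a$, let
\[
D_a=(1-a)^{-n}\Big(\frac{\kappa'}{2\pi w_a\kappa|\kappa''|}\Big)^{1/2},\qquad
\hat D_a=D_a\Big(\frac{(2\pi)^{d/2}|S^{d-1}|}{\gamma Z}\,(\kappa')^{\frac d\gamma-1}\sqrt{2\pi a|\kappa''|}\Big)^{a}.
\]
Finally, let $\alpha_p=\dfrac{2d-\gamma-p\gamma}{2p(2-\gamma)}$. Our main result is the following.

\begin{theo}\label{T1}
(1) For every $p\in[1,\infty)$ and $\epsilon>0$, as $t\to\infty$,
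\[
N_{p,\epsilon}(t)\sim C_{p,\epsilon}\,t^{\alpha}\exp\big(-\lambda t^{\frac\gamma{2-\gamma}}\big),\qquad
\lambda=\kappa\Big(\frac1p,\Big(\frac1p-\epsilon\Big)_+\Big),
\]
where $\alpha$ and $C_{p,\epsilon}>0$ are given by
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|l}
&\alpha&C_{p,\epsilon}\\ \hline
p=1,\ \epsilon<1&-\beta/2&2Z^{-\epsilon}D_\epsilon\\
p=1,\ \epsilon\ge1&2\alpha_2&2^{1-2\alpha_2}\|G\|_{L^\infty}^\epsilon\hat D_{1/2}^2\\
p>1,\ \epsilon<1/p&0&\text{the explicit constant \eqref{Cbulk}}\\
p>1,\ \epsilon\ge1/p&\alpha_p&\|G^{1/p'+\epsilon}\|_{L^{p'}}\hat D_{1/p}.
\end{array}
\]
(2) For every $k>0$, as $t\to\infty$,
\[
N_{H^k}(t)\sim2^{k+1}\big(\gamma(2-\gamma)\,t\big)^{-\frac{2k}{2-\gamma}}.
\]
\end{theo}

Part (2) is a special case of the next theorem, which also covers the weights $e^{H^s}$, $0<s<\gamma/2$. The function $U$ in it is the explicit integral \eqref{defU}, which does not depend on the behaviour of $V$ on bounded sets.

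\begin{theo}\label{T2}
(1) For every $c>0$, as $t\to\infty$,
\[
\|S_\LL(t)\delta_{(x,v)}-G\|_{L^1}\sim2U(t,|x+v|)\quad\text{uniformly for }|x+v|\ge c\big(t^{\frac1{2-\gamma}}+|v|\big).
\]
(2) Let $m=\mathsf m(H)$, where $\mathsf m$ is positive, continuous, nondecreasing and $\log\mathsf m(s)=o(s^{\gamma/2})$. Then
\[
N_m(t)\sim2\sup_{r\ge1}\frac{U(t,r)}{\mathsf m(1+r^2/2)}.
\]
\end{theo}

\begin{rem}\label{Rmass}
The estimates of \cite{Cao} have the norm of $f_0-\MM(f_0)G$ on their right-hand side. This makes sense when $G$ lies in the space of data, that is, for $\epsilon<1/p$ and for $H^k$. The best constants in that form have the equivalents of Theorem \ref{T1}; see the end of Section \ref{S6}. The value $p=\infty$ has to be excluded: $S_\LL(t)G^{1+\epsilon}/G\to0$ as $|x|\to\infty$, so $N_{\infty,\epsilon}(t)\ge\int G^{1+\epsilon}$ for all $t$.
\end{rem}

\begin{rem}
Upper bounds under weak confinement were obtained by Lyapunov methods in \cite{BCG,DFG} and by hypocoercivity in \cite{Cao,HW,GW,BDZ,BSWW}. The exponent $\gamma/(2-\gamma)$ is reached, with a non-sharp constant $\lambda$, in \cite[Theorem 3.1]{Cao} for $p=2$ and in \cite{BSWW} for bounded $f_0/G$. A general method for lower bounds in total variation is developed in \cite{BM}. To our knowledge, the quantities $\lambda$, $\alpha$ and $C_{p,\epsilon}$ had not been identified for \eqref{kfp} in the literature.
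\end{rem}

\begin{rem}
For the Fokker-Planck equation without velocity, decay estimates are proved in \cite{KMN,Wa}, and logarithmic asymptotics of hitting times in \cite{DS}. The closest computation is that of Defaveri, Barkai and Kessler \cite{DBK}. They treat the one-dimensional overdamped equation by formal large deviation and WKB arguments. Our constant $\kappa(1)$, and the Hamilton--Jacobi equation solved in Section \ref{S2}, appear in their work.
\end{rem}

\begin{rem}
Potentials which are only comparable to $\la x\ra^\gamma$, as in \cite[Remark 1.2]{Cao}, are not covered by our theorems. We also give no rate for the error $o(1)$.
\end{rem}

Let us describe the method. As in \cite{GMM,KMN,Cao}, we split $\LL=\mathcal A+\mathcal B$, where $\mathcal A$ is the multiplication by a large cut-off function. The key quantity is the mass $u_t(z)$ of $S_{\mathcal B}(t)\delta_z$. Far from the origin, the classical variable $y=x+v$ is close to an overdamped diffusion, and we write down a WKB approximate solution for that diffusion. Two small correctors turn it into a global supersolution of the kinetic equation. One acts in velocity, and the other is an escape function in the sense of semiclassical analysis. This gives an equivalent of $u_t$.

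The remaining steps use only this equivalent, the semigroup law and time reversal. A renewal inequality, of the kind used for subexponential distributions \cite{CNW}, takes us from $S_{\mathcal B}$ to $S_\LL$. When $p>1$ and $\epsilon<1/p$, the identity $u_{t+s}=B_tu_s$, with $B_t$ the dual of $S_{\mathcal B}(t)$, forces the rescaled semigroup to converge to a Gaussian kernel. We compute its norm by testing on Gaussians, as suggested by Lieb's theorem \cite{Li}.

The paper is organized as follows. Section \ref{S2} constructs the approximate solution. Section \ref{S3} gives the sharp decay of $S_{\mathcal B}$, and Section \ref{S4} the convergence in $L^1$. Section \ref{S5} is devoted to the Gaussian limit. Both theorems are proved in Section \ref{S6}.

\section{Overdamped framework: an approximate solution}\label{S2}

For $r\ge1$ we use the notation
\[
E=r^\gamma,\qquad F=\gamma r^{\gamma-1},\qquad\sigma(r)=\frac{r^{2-\gamma}}{\gamma(2-\gamma)},\qquad\DD=\partial_r^2+\Big(\frac{d-1}r-F\Big)\partial_r,
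\]
and the relations $(1+\nu)(1-\beta)=1$, $(1+\nu)\beta=\nu$, $\nu c_0=\gamma^2$. For $\theta<1$ and $\zeta=1/(1-\theta)$, let
\[
\Psi(\theta)=\zeta\int_0^1\eta^\nu\big(\eta+(1-\eta)\zeta\big)^\nu d\eta .
\]
On $(0,1)$ we have $\Psi=J_\theta/w_\theta^{1+\nu}$. Hence, by analyticity,
\begin{equation}\label{ode}
w_\theta\Psi'=1-(1+\nu)(1-2\theta)\Psi\qquad\text{for all }\theta<1 .
\end{equation}
As a function of $\log\zeta$, $\log\Psi$ has its derivative in $[1,1+\nu]$, and each higher derivative is bounded. We may therefore define $\theta=\theta(s,r)$, for $s>0$, by
\[
\Psi(\theta)=c_0\,s\,r^{\gamma-2}.
\]
It increases in $s$, decreases in $r$, and vanishes at $s=\sigma(r)$. Writing $s$ and $r$ as subscripts for derivatives, we set
\[
I=E\big((1+\nu)w_\theta\Psi(\theta)-\theta\big),\qquad\Gamma=F\Big(\frac{\theta_s}{2\pi}\Big)^{1/2}(1-\theta)^{-n},\qquad\varphi=\Gamma e^{-I}.
\]
Let $\theta_*=\delta/16$. Fix a smooth nondecreasing $\chi_0$, equal to $0$ on $(-\infty,-\theta_*]$ and to $1$ on $[-\theta_*/2,\infty)$. With $\tilde\varphi=\chi_0(\theta)\varphi$, define for $t\ge0$
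\begin{equation}\label{defU}
U_k(t,r)=\int_0^\infty\tilde\varphi(t+s,r)\,(1+s)^{-k}ds\quad(k=0,2),\qquad U=U_0 .
\end{equation}

For $a\in(0,1)$ one has $\kappa'(a)=(c_0/\Psi(a))^\beta$. So $\kappa''<0$, $\kappa'(0+)=(\gamma(2-\gamma))^\beta$ and $\kappa'(1-)=0$. The condition $\theta(s,r)=a$ means $E=\kappa'(a)s^\beta$, and on this curve
\begin{equation}\label{curve}
I+aE=\kappa(a)s^\beta,\qquad w_aF^2=\beta\kappa(a)s^{\beta-1}.
\end{equation}
We introduce
\[
\Theta_a(t)=(1+t)^{-\beta/2}e^{-\kappa(a)t^\beta},\qquad\xi_a(t)=\frac{E-\kappa'(a)t^\beta}{(1+t)^{\beta/2}},\qquad n_0=\frac{(d+\gamma-2)_+}{2-\gamma},
\]
where $a=1$ is allowed in $\Theta_a$. We will use the elementary bounds
\begin{equation}\label{shift}
\la\xi_a(t)\ra\lesssim\la\xi_a(s)\ra\la s^{\beta/2}-t^{\beta/2}\ra^2,\qquad (s^{\beta/2}-t^{\beta/2})^2\le|s^\beta-t^\beta|\le|s-t|^\beta .
\end{equation}

\begin{theo}\label{TU}
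Let $a\in(0,1)$.

(1) For $c<1$, $U(t,r)\to1$ as $r\to\infty$, uniformly in $t\le c\,\sigma(r)$. In particular $U(t,r)\le U(0,r)\asymp1$.

(2) For every $N$, $e^{-aE}U(t,r)\lesssim\Theta_a(t)\la\xi_a(t)\ra^{-N}$. As $t\to\infty$, uniformly for bounded $\xi_a(t)$,
\[
e^{-aE}U(t,r)\sim D_a\Theta_a(t)\exp\big(-\xi_a(t)^2/(2|\kappa''(a)|)\big).
\]

(3) $e^{-E}U(t,r)\lesssim(1+t)^{n_0}\Theta_1(t)$.

(4) If $E\ge\kappa'(a)t^\beta$ and $0\le s\le t$, then $U_2(t-s,r)\lesssim F^2e^{\kappa(a)s^\beta}U(t,r)$.
\end{theo}

We first record the properties of $\varphi$.

\begin{lem}\label{LW}
Let $\XX=\partial_s+(1-2\theta)F\partial_r$. Then
\begin{equation}\label{HJ}
I_s=w_\theta F^2,\qquad I_r=-\theta F,\qquad\XX\theta=2(1-\gamma)w_\theta F/r .
\end{equation}
In the region $\theta\ge-\theta_*$, $r\ge1$, the functions $(s\partial_s)^i(r\partial_r)^j\theta$ and $(s\partial_s)^i(r\partial_r)^j\log\Gamma$ are bounded for $i+j\ge1$, and
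\begin{gather}
\Gamma\asymp s^{\beta/2-1}\big(s\,r^{\gamma-2}\big)^{\frac{d+\gamma-2}{2-\gamma}},\label{amp}\\
|\varphi_s|\lesssim F^2\varphi,\qquad|\varphi_r|+|\varphi_{rr}|\lesssim F\varphi,\qquad|(\partial_s-\DD)\varphi|\lesssim r^{-2}\varphi .\label{wkb}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{ode}, the derivative of $I/E$ with respect to $\theta$ is $\nu w_\theta\Psi'$. Since $\Psi'\theta_s=\Psi/s$, we get $I_s=\nu Ew_\theta\Psi/s=w_\theta F^2$. By homogeneity, $rI_r=\gamma I-(2-\gamma)sI_s=-\gamma\theta E$. The third identity in \eqref{HJ} is $I_{sr}=I_{rs}$.

The bounds on derivatives follow from those of $\log\Psi$ in the variable $\log\zeta$, because
\[
\theta_s=\frac{1-\theta}s\Big(\frac{d\log\Psi}{d\log\zeta}\Big)^{-1}.
\]
In our region $\Psi\asymp\zeta^{1+\nu}$, so $1-\theta\asymp(r^{2-\gamma}/s)^{1-\beta}$, which gives \eqref{amp}. There we also have $1/s\lesssim r^{\gamma-2}\lesssim F^2$ and $1/r\lesssim F$, whence the first two bounds of \eqref{wkb}.

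Differentiating the identity for $\XX\theta$ in $s$ gives
\[
\XX\log\theta_s=2F\theta_r+2(1-\gamma)(1-2\theta)F/r .
\]
Moreover $\XX\log F=-(1-\gamma)(1-2\theta)F/r$ and $\XX\log(1-\theta)=-2(1-\gamma)\theta F/r$. Therefore
\[
\XX\log\Gamma=F\theta_r+(d+\gamma-2)\theta F/r=(\theta F)_r+(d-1)\theta F/r .
\]
With \eqref{HJ}, this leaves $(\partial_s-\DD)\varphi=-(\Gamma_{rr}+\frac{d-1}r\Gamma_r)e^{-I}=O(r^{-2})\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TU}]
(1) With $s=\sigma(r)\tau$ we have $\tilde\varphi\,ds=\sqrt E\,\Gamma_0(\tau)e^{-EI_0(\tau)}d\tau$, where $\Gamma_0$ and $I_0$ do not depend on $r$. The function $\Gamma_0$ vanishes near $0$ and grows at most polynomially. The derivative $I_0'$ has the sign of $\tau-1$, $I_0(1)=0$, and $I_0\asymp\tau^\beta$ at infinity. At $\tau=1$ we have $I_{ss}=\theta_sF^2=2\pi\Gamma^2$. Laplace's method gives (1).

(2) The bound is clear for $t\le1$, so let $s\ge t\ge1$. The function $Q=I+aE-\kappa(a)s^\beta$ has the form $s^\beta q(E/s^\beta)$, and $\partial_EQ=a-\theta$ increases in $E$. By \eqref{curve}, $q$ is strictly convex with minimum $0$ at $\kappa'(a)$. Differentiating $\kappa'(\theta)s^\beta=E$ shows that, at this minimum,
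\[
q''=\frac1{|\kappa''(a)|},\qquad\theta_s=\frac{\beta\kappa'(a)}{s|\kappa''(a)|},\qquad\text{and so}\qquad\Gamma=\beta\kappa(a)D_as^{\beta/2-1}.
\]
By convexity, $Q\ge c|\xi_a(s)|-C$. Also $Q\ge cs^\beta$ when $E\le\kappa'(a)s^\beta/2$, and this absorbs the last factor of \eqref{amp}. We obtain
\[
e^{-aE}\tilde\varphi(s,r)\lesssim s^{\beta-1}\Theta_a(s)e^{-c|\xi_a(s)|},
\]
and, for bounded $\xi_a(s)$ and $s\to\infty$,
\[
e^{-aE}\tilde\varphi(s,r)\sim\beta\kappa(a)D_as^{\beta-1}\Theta_a(s)e^{-\xi_a(s)^2/(2|\kappa''(a)|)} .
\]
Integrate over $s\ge t$ in the variable $l=s^\beta-t^\beta$, for which $\Theta_a(s)\le\Theta_a(t)e^{-\kappa(a)l}$. Then \eqref{shift} and dominated convergence give (2).

(3) Letting $a\to1$ in $Q\ge0$ gives $I+E\ge\kappa(1)s^\beta$. By \eqref{amp}, $\Gamma\lesssim s^{\beta/2-1+n_0}$ on the support of $\tilde\varphi$. We integrate as before.

(4) Since $\chi_0(\theta)$ is nondecreasing in $s$ and $|\varphi_s|\lesssim F^2\varphi$, we have $U(s_1,r)\gtrsim F^{-2}\tilde\varphi(s_1,r)$. Thus $\tilde\varphi(s_1,r)\lesssim F^2U(t,r)$ for all $s_1\ge t$.

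Now let $t-s\le s_1\le t$ with $\tilde\varphi(s_1,r)\neq0$. Then $-\theta_*\le\theta\le a$ on $[s_1,t]$. Hence $\Gamma(s_1,r)\asymp\Gamma(t,r)$, and \eqref{curve}, \eqref{HJ} give $I(t,r)-I(s_1,r)\le\kappa(a)(t^\beta-s_1^\beta)\le\kappa(a)s^\beta$. So $\tilde\varphi(s_1,r)\lesssim e^{\kappa(a)s^\beta}\tilde\varphi(t,r)$. We conclude because $U_2(t-s,r)\le\sup_{s_1\ge t-s}\tilde\varphi(s_1,r)$.
\end{proof}

\section{Sharp decay of $S_{\mathcal B}$}\label{S3}

We work on the dual side. Let $\mu=G\,dz$, and let $(x_t,v_t)$ solve
\[
dx_t=v_t\,dt,\qquad dv_t=-(v_t+\nabla V(x_t))\,dt+\sqrt2\,dW_t .
\]
Its generator is $\sL=v\cdot\nabla_x-(v+\nabla V)\cdot\nabla_v+\Delta_v$. Let $A=K\chi_R$, where $\chi_R\in C_c^\infty(\R^{2d};[0,1])$ is radial and equals $1$ for $|z|\le R$. The duals of $S_\LL(t)$ and $S_{\mathcal B}(t)$, $\mathcal B=\LL-A$, are
\[
P_tg(z)=\mathbb E_zg(x_t,v_t),\qquad B_tg(z)=\mathbb E_z\big[e^{-\int_0^tA(x_s,v_s)ds}g(x_t,v_t)\big].
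\]
With $\iota g(x,v)=g(x,-v)$, their adjoints in $L^2(\mu)$ are $\iota P_t\iota$ and $\iota B_t\iota$. We put $u_t=B_t1$.

Let $y=x+v$. From now on $r=r_*\mathsf r(|y|/r_*)$, where $r_*$ is a large constant and $\mathsf r$ is smooth and nondecreasing, with $\mathsf r=1$ on $[0,1/2]$ and $\mathsf r(\tau)=\tau$ for $\tau\ge2$. Thus $r\ge r_*$, $r=|y|$ for $|y|\ge2r_*$, and $|\nabla r|+|D^2r|$ is bounded independently of $r_*$. The functions of Section \ref{S2} become functions of $z$. We set
\[
h=r^{\gamma-2-\delta},\qquad\varrho=\la v\ra^{1+2\delta},\qquad\Xi=1+h\varrho .
\]

\begin{theo}\label{TB}
One can fix $r_*,K,R$ so that the following holds.

(1) $u_t\lesssim\Xi\,U(t,r)$, and $B_t(\varrho\one_{r\le r_1})\le C_{r_1}\Xi\,U_2(t,r)$ for each $r_1$.

(2) For $a\in(0,1)$, as $t\to\infty$, $u_t=U(t,r)+o(1)\,\Xi\,U(t,r)$ uniformly on $\{E\ge\kappa'(a)t^\beta\}$.
\end{theo}

The proof rests on the construction of supersolutions.

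\begin{lem}\label{Lsup}
Let $\PP=\partial_t-\sL+A$. For suitable $r_*,K,R$, there are smooth functions $\Phi_k(t,z)$, $k=0,2$, such that
\[
\Phi_k\asymp\Xi\,U_k,\qquad\PP\Phi_k\gtrsim h\varrho\,U_k .
\]
Moreover $|\PP U|\lesssim r^{-\delta}h\varrho\,U$.
\end{lem}

\begin{proof}
Until $r_*$ is fixed, the constants do not depend on it. Let $\PP_0=\partial_s-\sL$ and $j=(2\theta-1)r^{-\delta}$. In Steps 1--3 we assume $\theta\ge-\theta_*$.

\emph{Step 1. The velocity corrector.} If $\psi$ depends on $z$ only through $y$, then $\sL\psi=\Delta_y\psi-\nabla V(x)\cdot\nabla_y\psi$. Since $\nabla V$ is bounded, Lemma \ref{LW} gives
\begin{equation}\label{rough}
|\PP_0(\psi\varphi)|+|\nabla_v(\psi\varphi)|\le CF\varphi\quad(\psi=1,j),\qquad|\PP_0(h\varphi)|+|\nabla_v(h\varphi)|\le CFh\varphi .
\end{equation}
We also have $-\sL\varrho\ge\varrho-C_0$ and $|\nabla_v\varrho|\le C\varrho$. So, for $r_*$ large,
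\begin{equation}\label{vel}
\PP_0(h\varrho\varphi)\ge\big(\tfrac34\varrho-C_0\big)h\varphi .
\end{equation}

\emph{Step 2. The escape function.} For $|y|\ge2r_*$, the operator $\sL$ acts on functions of $r$ as $\DD+\mathsf e\,\partial_r$, where $\mathsf e=F-\nabla V(x)\cdot y/|y|$. If $|v|\le r/2$, \eqref{hyp} gives $|\mathsf e|\le C(r^{-1-2\delta}+|v|r^{\gamma-2})$. If $|v|>r/2$, we use $|\mathsf e|\le C$. In both cases $|\mathsf e|\le C\varrho\,r^{-1-2\delta}$. By \eqref{wkb} and $2\delta\le\gamma$,
\begin{equation}\label{err}
|\PP_0\varphi|\le C(r^{-2}+|\mathsf e|F)\varphi\le Cr^{-\delta}h\varrho\,\varphi .
\end{equation}
By \eqref{HJ}, and since $w_\theta\ge-2\theta_*$,
\[
\XX j=\gamma h\big(\delta+4(1-\gamma-\delta)w_\theta\big)\ge\gamma\delta h/2 .
\]
Now $\PP_0(j\varphi)=j\PP_0\varphi+\varphi\PP_0j-2\varphi_rj_r$ and $\varphi_r/\varphi=\theta F+O(1/r)$. Hence
\begin{equation}\label{esc}
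\PP_0(j\varphi)=j\PP_0\varphi+\varphi\big(\XX j+O(r^{-2-\delta}+|\mathsf e|r^{-1-\delta})\big)\ge\big(\gamma\delta/2-Cr^{-\delta}\varrho\big)h\varphi .
\end{equation}

\emph{Step 3. The sum.} Let $\varepsilon=\gamma\delta/(2C_0)$ and $g=(1+j+\varepsilon h\varrho)\varphi$. For $r_*$ large, $|j|\le1/2$, and \eqref{vel}--\eqref{esc} give $\PP_0g\ge\frac\varepsilon2h\varrho\varphi$ on $\{|y|\ge2r_*\}$. On $\{|y|\le2r_*\}$, \eqref{rough} and \eqref{vel} give $\PP_0g\ge(\frac34\varepsilon h\varrho-C)\varphi$. Therefore, given $r_*$, for $K$ and $R$ large we have
\[
(\PP_0+A)g\ge\tfrac\varepsilon2h\varrho\varphi\qquad\text{for all }z .
\]

\emph{Step 4. The cut-off.} Define
\[
\Phi_k(t,z)=\int_0^\infty(\chi_0(\theta)g)(t+s,z)(1+s)^{-k}ds .
\]
Clearly $\Phi_k\asymp\Xi U_k$. The terms of $\PP_0(\chi_0g)$ in which $\chi_0$ is differentiated are bounded by $C\varrho\varphi$. They are supported in $\{-\theta_*\le\theta\le-\theta_*/2\}$, where $I\ge cE$ and the time variable is less than $\sigma(r)$. Thus they contribute at most $C\varrho e^{-c'E}\one_{t\le\sigma(r)}$ to $\PP\Phi_k$.

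For $t\le\sigma(r)$, integrating over $t+s\in[\sigma,\sigma+1]$, where $I\le1$, shows that $U_k\ge r^{-C}/C$. So this contribution is at most $\frac\varepsilon4h\varrho U_k$ when $r_*$ is large. We fix $r_*$, then $K$ and $R$, and obtain $\PP\Phi_k\ge\frac\varepsilon4h\varrho U_k$.

For large $r$, the bound on $\PP U$ follows from \eqref{err} and the same cut-off estimate. For bounded $r$ it follows from \eqref{rough}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
If $\Phi$ is one of $\Phi_0,\Phi_2,U$, then $\Phi$, $\nabla_v\Phi$ and $\PP\Phi$ are $O(\varrho)$. It\^o's formula gives
\[
\Phi(t)=B_t\Phi(0)+\int_0^tB_{t-s}\PP\Phi(s)\,ds .
\]
In particular $B_t\Phi_k(0)\le\Phi_k(t)$. Since $1\lesssim\Phi_0(0)$ and $\varrho\one_{r\le r_1}\le C_{r_1}\Phi_2(0)$, we get (1). We also get $\int_0^tB_{t-s}(h\varrho U(s))\,ds\lesssim\Xi U(t)$.

For (2), we write
\[
U(t)-u_t=B_t(U(0)-1)+\int_0^tB_{t-s}\PP U(s)\,ds .
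\]
Given $\eta>0$, choose $r_1$ such that $|U(0,r)-1|\le\eta$ and $r^{-\delta}\le\eta$ for $r\ge r_1$. Fix $a'\in(a,1)$. On $\{r\le r_1\}$, Theorem \ref{TU}(2) gives $|\PP U(s)|\le C_\eta\varrho\,\Theta_{a'}(s)$. Splitting both terms at $r_1$, we find
\[
|U(t)-u_t|\le C\eta\,\Xi U(t)+C_\eta\Xi\Big(U_2(t)+\int_0^tU_2(t-s)\Theta_{a'}(s)\,ds\Big).
\]
By Theorem \ref{TU}(4) and $\kappa(a')>\kappa(a)$, the last bracket is $O(F^2U(t))$ on $\{E\ge\kappa'(a)t^\beta\}$. On this set $F\to0$ uniformly as $t\to\infty$.
\end{proof}

The differences between $E$, $V(x)$ and $|x|^\gamma$ are $O(\la v\ra)$, and they tend to $0$ as $|x|\to\infty$ with $v$ bounded. \emph{From now on, $\xi_a(t)$ is defined with $|x|^\gamma$ in place of $E$.} This changes $\la\xi_a\ra$ by a factor $O(\la v\ra)$ at most.

\begin{cor}\label{Cu}
Let $a\in(0,1)$ and $N\ge0$. Then
\begin{gather}
G^au_t\lesssim\Theta_a(t)\la\xi_a(t)\ra^{-N}\la v\ra^{-N},\qquad Gu_t\lesssim(1+t)^{n_0}\Theta_1(t),\label{udom}\\
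G^au_t=\Theta_a(t)\Big(Z^{-a}D_a\exp\Big(-\frac{a|v|^2}2-\frac{\xi_a(t)^2}{2|\kappa''(a)|}\Big)+o(1)\Big)\quad\text{uniformly on }\R^{2d}.\label{ugauss}
\end{gather}
Moreover, for $1<p<\infty$,
\begin{equation}\label{unorm}
\|u_t\|_{L^p(\mu)}\sim\hat D_{1/p}\,t^{\alpha_p}e^{-\kappa(1/p)t^\beta},\qquad\mu(u_t)\sim\hat D_{1/2}^2\,(t/2)^{2\alpha_2}e^{-\kappa(1)t^\beta}.
\end{equation}
\end{cor}

\begin{proof}
The Gaussian factor of $G$ absorbs $\Xi$ and $e^{C\la v\ra}$. So \eqref{udom} follows from Theorems \ref{TU} and \ref{TB}(1). For bounded $(\xi_a,v)$, \eqref{ugauss} follows from Theorem \ref{TU}(2) and Theorem \ref{TB}(2), the latter used with some $a'>a$. It extends to $\R^{2d}$ by \eqref{udom}.

The image of $dx$ under $\xi=\xi_a(t)$ has density
\[
\gamma^{-1}|S^{d-1}|\big(\kappa'(a)t^\beta+\xi(1+t)^{\beta/2}\big)_+^{d/\gamma-1}(1+t)^{\beta/2}.
\]
With $a=1/p$, dominated convergence in $\int(G^au_t)^pdz$ gives the first equivalent. Finally, $\mu(u_t)=\int u_{t/2}\,\iota u_{t/2}\,d\mu$, and the profile in \eqref{ugauss} is even in $v$. Hence $\mu(u_t)\sim\|u_{t/2}\|_{L^2(\mu)}^2$, and $2\kappa(1/2)2^{-\beta}=\kappa(1)$.
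\end{proof}

We end the section with estimates between two Gibbs weights. For $0<b<a\le1$, put
\begin{equation}\label{times}
\Delta=J_a-J_b,\qquad\Lambda=(c_0t/\Delta)^\beta,\qquad t_a=tJ_a/\Delta,\qquad t_b=tJ_b/\Delta .
\end{equation}
Then $t_a-t_b=t$, $\kappa(c)t_c^\beta=(1+\nu)\Lambda J_c$ for $c=a,b$, and $\kappa(a,b)t^\beta=(1+\nu)\Lambda\Delta$.

\begin{lem}\label{Lab}
For $0<b<a<1$ and $t\ge0$,
\[
G^aB_t(G^{-b})\lesssim e^{-\kappa(a,b)t^\beta}\la\xi_a(t_a)\ra^{-1}\la v\ra^{-1},\qquad GB_t(G^{-b})\lesssim(1+t)^{n_0}e^{-\kappa(1,b)t^\beta}.
\]
\end{lem}

\begin{proof}
For $N$ large and $g=\one_{|v|\le N}G^{-b}$, we have $\sL G^{-b}=b(d-(1-b)|v|^2)G^{-b}\le-G^{-b}+Cg$. By It\^o's formula and Fatou's lemma,
\[
B_t(G^{-b})\le e^{-t}G^{-b}+C\int_0^te^{-(t-s)}B_sg\,ds .
\]
In view of \eqref{shift}, it suffices to prove the two bounds for $B_tg$.

Let $s_i=i^{2/\beta}$ for $i\in\mathbb N$. For large $|x|$ there is a large $i$ with $|\xi_b(s_i)|\le C$. So \eqref{ugauss}, together with $u_0=1$ for bounded $x$, gives $g\lesssim\sum_{i\ge0}u_{s_i}/\Theta_b(s_i)$. Since $B_tu_s=u_{t+s}$, \eqref{udom} yields
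\[
G^aB_tg\lesssim\sum_{i\ge0}e^{-\kappa(a)(t+s_i)^\beta+\kappa(b)s_i^\beta}\la\xi_a(t+s_i)\ra^{-1}\la v\ra^{-1}.
\]
The derivative of $s\mapsto\kappa(a)(t+s)^\beta-\kappa(b)s^\beta$ has the sign of $s-t_b$, with a simple zero. The function itself grows like $(\kappa(a)-\kappa(b))s^\beta$. By homogeneity,
\[
\kappa(a)(t+s_i)^\beta-\kappa(b)s_i^\beta\ge\kappa(a,b)t^\beta+c(i-i_0)^2,\qquad i_0=t_b^{\beta/2}.
\]
By concavity, $|(t+s_i)^{\beta/2}-t_a^{\beta/2}|\le|i-i_0|$. We sum using \eqref{shift} and get the first bound. The second is proved in the same way with $a=1$, using the second part of \eqref{udom} and $(1+t+s_i)^{n_0}\lesssim(1+t)^{n_0}\la i-i_0\ra^{2n_0/\beta}$.
\end{proof}

\section{$L^1$ convergence by a renewal argument}\label{S4}

We also denote by $\mu$ the operator $g\mapsto\mu(g)$. Let
\[
\RR_t=P_t-\mu,\qquad\sd_t(z)=\|\RR_t(z,\cdot)\|,\qquad\Theta_*(t)=(1+t)^{2\alpha_2}e^{-\kappa(1)t^\beta}\asymp\mu(u_t),
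\]
where $\|\cdot\|$ is the total variation norm. Thus $\sd_t(z)=\|S_\LL(t)\delta_z-G\|_{L^1}\le2$.

For $t>0$, $P_t(z,\cdot)$ has a density which is jointly continuous (H\"ormander's theorem) and positive almost everywhere (Girsanov's theorem); see \cite{Wu}. By Scheff\'e's lemma $\sd_t$ is continuous, and $N_m(t)=\sup\sd_t/m$. Doob's theorem \cite{KS} says that if a Markov kernel has an invariant probability and its transition probabilities are mutually equivalent, then its iterates converge to that probability in total variation from every point. So $\sd_t$ decreases to $0$, locally uniformly by Dini's theorem.

\begin{theo}\label{TL1}
(1) As $t\to\infty$, $\sd_t\sim2\mu(u_t)$ locally uniformly, and $G\sd_t\le C(G+o(1))\Theta_*(t)$ uniformly on $\R^{2d}$.

(2) Let $a\in(0,1)$. Then $\sd_t\lesssim\Xi e^{aE}\Theta_a(t)$, and $\sd_t=2U(t,r)+o(1)\,\Xi\,U(t,r)$ uniformly on $\{E\ge\kappa'(a)t^\beta\}$. The first bound of \eqref{udom} and the expansion \eqref{ugauss} hold with $\sd_t/2$ in place of $u_t$.
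\end{theo}

Duhamel's formulas, with $\int_0^tB_sA\,ds=1-u_t$ and $\int_0^t\mu AB_s\,ds=\mu-\mu B_t$, read
\begin{align}
\RR_t&=B_t-u_t\,\mu+\int_0^tB_sA\RR_{t-s}\,ds,\label{D1}\\
\RR_t&=B_t-\mu B_t+\int_0^t\RR_{t-s}AB_s\,ds.\label{D2}
\end{align}
We need two facts on convolutions in time.

\begin{lem}\label{Lconv}
Let $\Theta(t)=(1+t)^\alpha e^{-\lambda t^\beta}$ with $\alpha\in\R$ and $\lambda>0$.

(1) $\Theta(t-s)\le(1+s)^{|\alpha|}e^{\lambda s^\beta}\Theta(t)$ for $0\le s\le t$. Hence $\Theta*k\lesssim\Theta$ if $0\le k\lesssim e^{-\lambda't^\beta}$ with $\lambda'>\lambda$.

(2) If $k_0$ is bounded and $k_0=o(\Theta)$, then $k*\Theta\le(\|k\|_{L^1}+o(1))\Theta$ as $t\to\infty$, uniformly over all $0\le k\le k_0$.
\end{lem}

\begin{proof}
Part (1) follows from $t^\beta\le(t-s)^\beta+s^\beta$. For $s\le t/2$ we have $t^\beta-(t-s)^\beta\le\beta s^\beta$. So $\Theta(t-s)/\Theta(t)\le Ce^{\lambda\beta s^\beta}$, and this ratio tends to $1$ for fixed $s$. Now
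\[
\frac{k*\Theta(t)}{\Theta(t)}\le\|k\|_{L^1}+\int_0^{t/2}k_0(s)\Big|\frac{\Theta(t-s)}{\Theta(t)}-1\Big|ds+\int_0^{t/2}\Theta(s)\frac{k_0(t-s)}{\Theta(t)}ds .
\]
Both integrals tend to $0$ by dominated convergence, because $\beta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TL1}]
(1) Let $k_0=(1+t)^{n_0}\Theta_1$. We have $2\alpha_2=\frac{d-\gamma}{2-\gamma}-\frac\beta2$ and
\begin{equation}\label{gap}
n_0<\frac{d-\gamma}{2-\gamma},
\end{equation}
so $k_0=o(\Theta_*)$. By \eqref{udom}, $u_t/\mu(u_t)\to0$ pointwise. Since $\mu B_t=(\iota u_t)\mu$, it follows that
\[
\gamma_t:=\|\mu B_t-\mu(u_t)\mu\|=2\int(\mu(u_t)-u_t)_+\,d\mu\sim2\mu(u_t).
\]

Let $\KK$ be a compact set containing the support of $A$, and $\sd^*(t)=\sup_\KK\sd_t$. Fix $T>0$ and $z\in\KK$, and let $\mathfrak r=P_T(z,\cdot)-\mu$. Then $\RR_{T+t}(z,\cdot)=\mathfrak r\RR_t$, so \eqref{D1} gives
\begin{equation}\label{ren}
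|\sd_{T+t}(z)-\gamma_t|\le2P_Tu_t(z)+(k*\sd^*)(t),\qquad k(s)=|\mathfrak r|(B_sA).
\end{equation}
We have $\|k\|_{L^1}\le\|\mathfrak r\|\le\sd^*(T)$. Moreover
\[
B_sA\le Ku_s,\qquad P_Tu_s\le e^{KT}u_{T+s}\le e^{KT}u_s,\qquad\mu(B_sA)=\mu(Au_s).
\]
By \eqref{udom}, both $P_Tu_s(z)$ and $k(s)$ are at most $C_Tk_0(s)$. Put $M(t)=\sup_{s\le t}\sd^*(s)/\Theta_*(s)$. Lemma \ref{Lconv}(2) and \eqref{ren} give, as $t\to\infty$,
\[
\sup_\KK|\sd_{T+t}-\gamma_t|\le o(\Theta_*(t))+M(t)\big(\sd^*(T)+o(1)\big)\Theta_*(t).
\]
Note that $\Theta_*(T+t)\sim\Theta_*(t)$. Choosing first $T$ with $\sd^*(T)\le1/4$, we get $M(T+t)\le C+M(t)/2$ for all $t$. Hence $M$ is bounded, that is, $\sd^*\lesssim\Theta_*$. Since $\sd^*(T)$ can be made arbitrarily small, the same inequality then gives $\sd_t\sim2\mu(u_t)$ uniformly on $\KK$.

For any $z$, \eqref{D1} now implies
\begin{equation}\label{glob}
\big|\sd_t(z)-\|B_t(z,\cdot)-u_t(z)\mu\|\big|\lesssim\int_0^tB_sA(z)\,\Theta_*(t-s)\,ds .
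\end{equation}
The norm on the left is at most $2u_t(z)$. Apply Lemma \ref{Lconv}(2) to $k(s)=G(z)B_sA(z)\lesssim k_0(s)$, whose integral is at most $G(z)$. This proves the second claim of (1).

(2) By \eqref{glob}, $\sd_t\lesssim u_t+\int_0^tu_{t-s}\Theta_*(s)\,ds$. Since $\kappa(1)>\kappa(a)$, Lemma \ref{Lconv}(1) and \eqref{shift} transfer to $\sd_t$ the bound $u_t\lesssim\Xi e^{aE}\Theta_a(t)$ and the first bound of \eqref{udom}.

On $\{E\ge\kappa'(a)t^\beta\}$, Theorems \ref{TB}(1) and \ref{TU}(4) show that the right-hand side of \eqref{glob} is $O(F^2\Xi U)$. For each compact set $\KK'$, they also give $B_t\one_{\KK'}=O(F^2\Xi U)$. Furthermore,
\[
2u_t\ge\|B_t(z,\cdot)-u_t\mu\|\ge2\big(u_t\,\mu(\KK')-B_t\one_{\KK'}\big).
\]
Taking $\mu(\KK')$ close to $1$ and using Theorem \ref{TB}(2), we get $\sd_t=2U+o(\Xi U)$. The analogue of \eqref{ugauss} follows as in Corollary \ref{Cu}.
\end{proof}

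\section{Gaussian limit of $S_{\mathcal B}$}\label{S5}

Let $0<b<a<1$. We keep the notation \eqref{times}, and we study the operator
\[
T_t=T_t^{a,b}=e^{\kappa(a,b)t^\beta}G^aB_tG^{-b}
\]
on $L^p(dz)$, where the powers of $G$ act by multiplication. For $c\in(0,1)$, let
\[
\ell_c=(1+\nu)(1-2c)w_c^{-1-\nu},\qquad s_c=J_c^{-1}-\ell_c,\qquad\omega_c=(1-c)^{-n}w_c^{-(1+\nu)/2}.
\]
Differentiating $\kappa$ gives, for $c=a,b$,
\begin{equation}\label{kder}
\kappa'(c)t_c^\beta=w_c^\nu\Lambda,\qquad-\kappa''(c)t_c^\beta=\beta\Lambda w_c^{2\nu}s_c,\qquad D_ct_c^{-\beta/2}=\omega_c(2\pi\nu\Lambda J_cs_c)^{-1/2}.
\end{equation}
In particular $s_c>0$ for every $c\in(0,1)$. Define
\[
X=1+\Delta\ell_b,\qquad Y=1-\Delta\ell_a,\qquad\Sigma=(XY-1)/\Delta=\ell_b-\ell_a-\Delta\ell_a\ell_b .
\]
These three numbers are positive. For $Y$, use $\ell_a<1/J_a$ and $\Delta<J_a$. For $X$, use $-\ell_b=\ell_{1-b}<1/J_{1-b}$ and $\Delta<J_{1-b}$. The claim for $\Sigma$ is clear if $b\le1/2\le a$. Otherwise $\ell_a\ell_b>0$ and
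\[
\Sigma=\ell_a\ell_b\int_b^a(\ell_c^{-1}-J_c)'\,dc=\ell_a\ell_b\int_b^a\frac{2w_c^{1+\nu}}{(1+\nu)(1-2c)^2}\,dc>0 .
\]

\begin{theo}\label{TG}
Let $1<p<\infty$, $a=1/p$ and $b=a-\epsilon>0$. Let $\tau>1$ be the solution of $w_a(\tau-1)^2=(XY-1)\tau$, and set
\[
c_1=\frac{a\tau+1-a}X,\qquad c_2=\frac{(1-a)\tau+a}Y .
\]
Then $\|T_t\|_{L^p\to L^p}$ converges as $t\to\infty$ to
\begin{equation}\label{Cbulk}
C_{p,\epsilon}=Z^{-\epsilon}(1+\epsilon p')^{-\frac d{2p'}}\,\frac{\omega_a}{\omega_b}\Big(\frac{w_a}{w_b}\Big)^{\frac{d}{2p(1-\gamma)}}c_1^{-\frac1{2p'}}c_2^{-\frac1{2p}}.
\end{equation}
\end{theo}

We use the $t$-dependent coordinates
\[
\sx_c=\frac{|x|^\gamma-w_c^\nu\Lambda}{w_c^\nu\sqrt{\beta\Lambda}},\qquad\sz_c=(\sx_c,v),\qquad c=a,b .
\]
The limit will be the operator $\mathbb T$ on $\R^{1+d}$ with kernel
\[
Z^{b-a}\frac{\omega_a}{\omega_b}\,k(\sx,\sx')\,\frac{e^{-a|v|^2/2-(1-b)|v'|^2/2}}{(2\pi)^{d/2}},\qquad
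k(\sx,\sx')=\frac1{\sqrt{2\pi\Sigma}}\exp\Big(-\frac{X\sx^2-2\sx\sx'+Y\sx'^2}{2\Sigma}\Big).
\]

\begin{lem}\label{Lloc}
Let $0<b<a<1$ and $\psi\in C_c(\R^{1+d})$. As $t\to\infty$, $T_t(\psi\circ\sz_b)-(\mathbb T\psi)\circ\sz_a\to0$ uniformly on $\{|\sz_a|\le N\}$, for every $N$.
\end{lem}

\begin{proof}
\emph{Step 1. A family of test functions.} Fix $\eta\in\R$ and let $t'=\eta t/(\Delta\sqrt{\beta\Lambda})$. For $c=a,b$, Taylor's formula gives
\begin{align*}
\kappa(c)(t_c+t')^\beta&=(1+\nu)\Lambda J_c+\nu\eta\sqrt{\Lambda/\beta}-\eta^2/(2J_c)+o(1),\\
\kappa'(c)(t_c+t')^\beta&=w_c^\nu\Lambda+w_c^\nu\sqrt{\beta\Lambda}\,\eta/J_c+O(1).
\end{align*}
By \eqref{ugauss} and \eqref{kder}, uniformly on $\R^{2d}$,
\begin{equation}\label{test}
\sqrt{\nu\Lambda}\,e^{(1+\nu)\Lambda J_c+\nu\eta\sqrt{\Lambda/\beta}}\,G^cu_{t_c+t'}=Z^{-c}\omega_ce^{-c|v|^2/2}\phi_{c,\eta}(\sx_c)+o(1),
\end{equation}
where
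\[
\phi_{c,\eta}(\sx)=(2\pi J_cs_c)^{-1/2}\exp\Big(\frac{\eta^2}{2J_c}-\frac{(\sx-\eta/J_c)^2}{2s_c}\Big).
\]
Since $B_tu_{t_b+t'}=u_{t_a+t'}$, the operator $T_t$ maps the left-hand side of \eqref{test} for $c=b$ exactly to the one for $c=a$.

The kernel $k$ has the corresponding property
\begin{equation}\label{gauss}
\int k(\sx,\sx')\phi_{b,\eta}(\sx')\,d\sx'=\phi_{a,\eta}(\sx).
\end{equation}
Indeed, $k(\sx,\cdot)$ is $Y^{-1/2}e^{-\Delta\sx^2/(2Y)}$ times the Gaussian density with mean $\sx/Y$ and variance $\Sigma/Y$. Also $Ys_b+\Sigma=J_as_a/J_b$. So the integral equals
\[
(2\pi J_as_a)^{-1/2}\exp\Big(\frac{\eta^2}{2J_b}-\frac{\Delta\sx^2}{2Y}-\frac{YJ_b}{2J_as_a}\Big(\frac\sx Y-\frac\eta{J_b}\Big)^2\Big).
\]
The coefficients of $\sx^2$, $\sx\eta$ and $\eta^2$ in the exponent are $-1/(2s_a)$, $1/(J_as_a)$ and $-\ell_a/(2J_as_a)$, as in $\phi_{a,\eta}$.

\emph{Step 2. The space marginal.} Take a sequence $t\to\infty$ and points $z$ such that $\sz_a(z)\to(\sx,v)$. For $s\in\mathbb N$, consider the image of the measure $T_{t-s}(z,\cdot)$ under $\sz_b$. Replacing $t$ by $t-s$ changes $\Lambda$ by $o(1)$, so it does not matter at which of the two times the coordinates are taken. By Lemma \ref{Lab}, the masses are bounded independently of $s$. Along a subsequence, these measures converge vaguely, for every $s$, to limits which we write as $e^{b|v'|^2/2}\mathfrak n^s(d\sx',dv')$. Then
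\begin{equation}\label{mom}
\sup_s\int e^{b|v'|^2/2}d\mathfrak n^s<\infty .
\end{equation}
Passing to the limit with \eqref{test}, we get for all $\eta$
\[
\int\phi_{b,\eta}(\sx')\,d\mathfrak n^s=c_*\phi_{a,\eta}(\sx),\qquad c_*=Z^{b-a}\frac{\omega_a}{\omega_b}e^{-a|v|^2/2}.
\]
Convolution with a Gaussian is injective on finite measures. By \eqref{gauss}, the $\sx'$-marginal of every $\mathfrak n^s$ is therefore $c_*k(\sx,\sx')\,d\sx'$.

\emph{Step 3. The velocity.} Let $\psi=\psi_1(\sx)\psi_2(v)e^{-b|v|^2/2}$ with $\psi_1,\psi_2\in C_c$, and fix $s$. Then
\[
G^bB_sG^{-b}(\psi\circ\sz_b)=e^{-b|v|^2/2}\,\mathbb E_z\big[e^{-\int_0^sA}e^{b(V(x_s)-V(x))}\psi_1(\sx_b(x_s))\psi_2(v_s)\big].
\]
As $\nabla V$ is bounded, $\sup_{s'\le s}|x_{s'}-x|\le|v|+C_s(1+\sup_{[0,s]}|W|)$. So the expectation is $O(e^{C|v|})$, and large velocities are negligible. For bounded $v$, since $\Lambda\to\infty$, we can replace $\psi_1(\sx_b(x_s))$ by $\psi_1(\sx_b(x))$ with an error $o(1)$ uniform in $x$. On the support of the latter $|x|\to\infty$, so the force, the factor $e^{b(V(x_s)-V(x))}$ and the killing disappear in the limit. Hence, uniformly on $\R^{2d}$,
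\[
G^bB_sG^{-b}(\psi\circ\sz_b)=e^{-b|v|^2/2}\psi_1(\sx_b)\,O_s\psi_2(v)+o(1),
\]
where $O_s$ is the semigroup generated by $\Delta_v-v\cdot\nabla_v$.

Now $T_t=(1+o(1))\,T_{t-s}G^bB_sG^{-b}$, so $\int\psi_1\psi_2\,d\mathfrak n^0=\int\psi_1\,O_s\psi_2\,d\mathfrak n^s$. As $s\to\infty$, $O_s\psi_2$ converges boundedly and locally uniformly to the standard Gaussian mean of $\psi_2$. With \eqref{mom} and Step 2, we find
\[
\mathfrak n^0=c_*k(\sx,\sx')(2\pi)^{-d/2}e^{-|v'|^2/2}\,d\sx'dv'.
\]
Every subsequential limit is thus given by $\mathbb T$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TG}]
The transpose of $T_t$ with respect to $dz$ is $T_t^\top=\iota T_t^{1-b,1-a}\iota$. The substitution $(a,b)\to(1-b,1-a)$ preserves $\Delta$ and $\Lambda$, exchanges the two sets of coordinates, and exchanges $X$ and $Y$. Also $\omega_c\omega_{1-c}=w_c^{-d/(2-2\gamma)}$. So Lemma \ref{Lloc} applies to $T_t^\top$, with limit $\varsigma\mathbb T^\top$, where $\varsigma=(w_a/w_b)^{d/(2-2\gamma)}$.

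The equation for $\tau$ says that $c_1c_2=\tau$. Put $m_1=a(\tau-1)/c_2$ and $m_2=a(\tau-1)/c_1$. Then
\[
Y+m_1=c_1,\quad X-1/c_1=m_2,\quad X+(p-1)m_2=c_2,\quad Y-1/c_2=(p-1)m_1 .
\]
Consequently the Gaussians
\[
g_1=\exp\Big(-\frac{m_1\sx^2}{2\Sigma}-\frac{(1-b)|v|^2}{2(p-1)}\Big),\qquad g_2=\exp\Big(-\frac{m_2\sx^2}{2\Sigma}-\frac{a|v|^2}2\Big)
\]
satisfy $\mathbb Tg_1=A_1g_2$ and $\mathbb T^\top g_2^{p-1}=A_2g_1^{p-1}$, with
\[
A_1=Z^{-\epsilon}\frac{\omega_a}{\omega_b}(1+\epsilon p')^{-d/2}c_1^{-1/2},\qquad A_2=Z^{-\epsilon}\frac{\omega_a}{\omega_b}c_2^{-1/2}.
\]
The constant \eqref{Cbulk} is $A_1^{1/p'}(\varsigma A_2)^{1/p}$.

\emph{Upper bound.} Let $T_t^N=\one_{|\sz_a|\le N}T_t\one_{|\sz_b|\le N}$. By Lemma \ref{Lloc},
\[
T_t^N(g_1\circ\sz_b)\le(A_1+o(1))\,g_2\circ\sz_a,\qquad(T_t^N)^\top(g_2^{p-1}\circ\sz_a)\le(\varsigma A_2+o(1))\,g_1^{p-1}\circ\sz_b .
\]
For a positive operator $T$ and $g>0$, H\"older's inequality gives $|Tf|^p\le(Tg)^{p-1}T(|f|^pg^{1-p})$. Integrating it (Schur's test), we get $\|T_t^N\|_{L^p\to L^p}\le C_{p,\epsilon}+o(1)$.

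By Lemma \ref{Lab}, for $t\ge1$, the operators $T_t$ and $T_t^\top$ are uniformly bounded on $L^\infty$, while $\one_{|\sz_a|>N}T_t$ and $\one_{|\sz_b|>N}T_t^\top$ have norm $O(1/N)$ on $L^\infty$. By duality and Riesz--Thorin interpolation, $\|T_t-T_t^N\|_{L^p\to L^p}\to0$ as $N\to\infty$, uniformly in $t\ge1$.

\emph{Lower bound.} The image of $dz$ under $\sz_c$ has density $(1+o(1))\,C(t)\,w_c^{d/(2-2\gamma)}$, locally uniformly, with the same $C(t)$ for $c=a,b$. Testing $T_t$ on $\psi\circ\sz_b$, with $0\le\psi\in C_c$, gives
\[
\liminf_{t\to\infty}\|T_t\|_{L^p\to L^p}\ge\varsigma^{1/p}\|\mathbb T\psi\|_{L^p}/\|\psi\|_{L^p}.
\]
Let $\psi$ increase to $g_1$. We conclude because $\|\mathbb Tg_1\|_{L^p}^p=A_1^{p-1}\int g_2^{p-1}\mathbb Tg_1=A_1^{p-1}A_2\|g_1\|_{L^p}^p$.
\end{proof}

\section{Exact $L^p$ convergence for the KFP model}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Since $\kappa'(1-)=0$, for large $t$ the region is contained in $\{E\ge\kappa'(a)t^\beta\}$ for some $a<1$, and $r=|x+v|$ on it. There $|v|\lesssim r$, so $h\varrho\lesssim r^{\gamma-1+\delta}$ is bounded. Theorem \ref{TL1}(2) applies.

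(2) Let $r_0=(\gamma(2-\gamma)t)^{1/(2-\gamma)}$, so that $\sigma(r_0)=t$. As $a\to0$, $\kappa(a)t^\beta/a\to r_0^\gamma$. Theorems \ref{TU}(2) and \ref{TL1}(2), with $a$ small, therefore give for each $c<1$ some $c'>0$ such that
\begin{equation}\label{inner}
U(t,r)\lesssim e^{-c't^\beta},\qquad\sd_t\lesssim\Xi\,e^{-c't^\beta}\qquad\text{when }r\le cr_0 .
\end{equation}
Let $\mathsf S$ be the supremum in the statement. By Theorem \ref{TU}(1),
\[
\mathsf S\ge\frac{U(t,2r_0)}{\mathsf m(1+2r_0^2)}=\frac{1+o(1)}{\mathsf m(1+2r_0^2)}=e^{-o(t^\beta)}.
\]
By \eqref{inner}, the supremum may be restricted to $r\ge r_0/2$. For $x=v$ we have $H=1+|y|^2/2$, so part (1) gives $N_m\ge(2-o(1))\mathsf S$.

For the upper bound on $\sd_t/m$ we distinguish three regions.
\begin{itemize}
\item If $H\ge1+2r_0^2$, then $\sd_t/m\le2/\mathsf m(1+2r_0^2)\le(2+o(1))\mathsf S$.
\item If $H\le1+2r_0^2$ and $|y|\ge r_0/2$, part (1) and $H\ge1+|y|^2/2$ give the same bound.
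\item If $H\le1+2r_0^2$ and $|y|\le r_0/2$, then $\sd_t/m=o(\mathsf S)$ by \eqref{inner}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We begin with part (2). We have $U\le1+o(1)$ for large $r$, and $U(t,cr_0)\to1$ for $c>1$. With \eqref{inner}, this gives $\mathsf S\sim(r_0^2/2)^{-k}$ for $\mathsf m(s)=s^k$. Theorem \ref{T2}(2) concludes.

We turn to part (1).

\emph{Case $p=1$.} Here $N_{1,\epsilon}=\sup G^\epsilon\sd_t$. If $\epsilon<1$, Theorem \ref{TL1}(2) gives $N_{1,\epsilon}\sim2Z^{-\epsilon}D_\epsilon\Theta_\epsilon(t)$, and $\kappa(\epsilon)=\kappa(1,1-\epsilon)$. If $\epsilon\ge1$, Theorem \ref{TL1}(1) gives $N_{1,\epsilon}\sim2\|G\|_{L^\infty}^\epsilon\mu(u_t)$, and we use \eqref{unorm}.

For $p>1$ we use the identity $S_\LL(t)(Gg)=G\,\iota P_t\iota g$, which gives
\[
N_{p,\epsilon}(t)=\|G^{1/p}\RR_tG^{\epsilon-1/p}\|_{L^p\to L^p}.
\]
For a kernel $T$, let $\|T\|_{a,b}=\|G^aTG^{-b}\|_{L^\infty\to L^\infty}$. If the adjoint of $T$ in $L^2(\mu)$ is $\iota T\iota$, as for $B_t$ and $\RR_t$, then
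\begin{equation}\label{dual}
\|G^aTG^{-b}\|_{L^1\to L^1}=\|T\|_{1-b,1-a}.
\end{equation}

\emph{Case $p>1$, $\epsilon<1/p$.} Let $0<b<a<a'<1$ be arbitrary. We have $\|\mu\|_{a',a'}<\infty$, and $\|\RR_sA\|_{a',a'}\lesssim\sup G^{a'}\sd_s\lesssim\Theta_{a'}(s)$. Since $\kappa(a')>\kappa(a',b)$, \eqref{D2} and Lemmas \ref{Lab} and \ref{Lconv}(1) give
\[
\|\RR_t\|_{a',b}\lesssim e^{-\kappa(a',b)t^\beta}.
\]
Inserting this in \eqref{D1}, and using $\mu(G^{-b})<\infty$ and \eqref{udom}, we get
\[
\|\RR_t-B_t\|_{a,b}\lesssim\Theta_a(t)+\int_0^t\Theta_a(s)e^{-\kappa(a',b)(t-s)^\beta}ds=o\big(e^{-\kappa(a,b)t^\beta}\big),
\]
because $\kappa(a)$ and $\kappa(a',b)$ both exceed $\kappa(a,b)$. We apply this to $(a,b)=(1/p,1/p-\epsilon)$ and to $(1-b,1-a)$. By \eqref{dual} and interpolation,
\[
\|G^a(\RR_t-B_t)G^{-b}\|_{L^p\to L^p}=o\big(e^{-\kappa(a,b)t^\beta}\big).
\]
Theorem \ref{TG} gives the result.

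\emph{Case $p>1$, $\epsilon\ge1/p$.} Let $a=1/p$. By \eqref{D1}, $\RR_t=-u_t\,\mu+\mathcal E_t$, where $\mathcal E_t=B_t+\int_0^tB_sA\RR_{t-s}\,ds$. The rank one term has norm
\[
\|G^au_t\,\mu\,G^{\epsilon-a}\|_{L^p\to L^p}=\|u_t\|_{L^p(\mu)}\|G^{1/p'+\epsilon}\|_{L^{p'}},
\]
which has the announced equivalent by \eqref{unorm}. As $G^{\epsilon-a}$ is bounded, it remains to see that $G^a\mathcal E_t$ is negligible.

On $L^\infty$, the norms of $G^aB_s$ and $A\RR_s$ are $O(\Theta_a(s))$ and $O(\Theta_*(s))$. On $L^1$, \eqref{dual}, Lemma \ref{Lab} and Theorem \ref{TL1}(1) give
\[
\|G^aB_s\|_{L^1\to L^1}=\|B_s\|_{1,1-a}\lesssim(1+s)^{n_0}e^{-\kappa(a)s^\beta},\qquad\|A\RR_s\|_{L^1\to L^1}\lesssim\|\RR_s\|_{1,0}\lesssim\Theta_*(s).
\]
By Lemma \ref{Lconv}(1) and interpolation,
\[
\|G^a\mathcal E_t\|_{L^p\to L^p}\lesssim(1+t)^{an_0-(1-a)\beta/2}e^{-\kappa(a)t^\beta}.
\]
Since $\alpha_p=a\frac{d-\gamma}{2-\gamma}-(1-a)\frac\beta2$, this is $o(\|u_t\|_{L^p(\mu)})$ by \eqref{gap}.
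\end{proof}

Finally we justify the claim on zero mass data in Remark \ref{Rmass}. Let $N$ be $N_{p,\epsilon}$ with $\epsilon<1/p$, or $N_{H^k}$. Let $N^0\le N$ be the norm of the same operator restricted to data of mass zero. Take $f$ of norm one and $\eta>0$. By H\"older's inequality there is a compact set $\KK$, independent of $f$, with $|\MM(f\one_{\KK^c})|\le\eta$. Subtracting $\MM(f\one_{\KK^c})G$, we see that $f\one_{\KK^c}$ contributes at most $(1+C\eta)N^0$. The part $f\one_\KK$ is bounded in the space with parameter $\epsilon=1/p$, where the decay is strictly faster, so it contributes $o(N)$. Hence $N^0\sim N$.

\end{document}
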